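# Aronson bounds and the Harnack inequality for time-fractional diffusion with measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study diffusion equations with memory whose spatial operator, local or nonlocal, has coefficients that are merely measurable in time and space. We prove that nonnegative solutions of the Cauchy problem are pointwise comparable to solutions of constant-coefficient equations, with constants independent of the memory kernel. For the fractional time derivative this gives two-sided bounds for both fundamental solutions. It also gives the sharp decay rate in every dimension, which answers a question of Kemppainen, Siljander and Zacher. We then prove a full Harnack inequality for local weak solutions in every dimension. The classical inequality is known to fail, and for second-order operators we show that the only obstruction is an explicit potential of the initial datum. For nonlocal operators we obtain a two-sided pointwise formula for local solutions.

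## 1. Introduction

### 1.1. Setting

Fix $d\ge1$, $0<\beta\le2$, $\Lambda\ge1$ and $0<T<\infty$. We study
$$\partial_t\big(k*(u-u_0)\big)+L_tu=f. \tag{1}$$
Here $*$ is convolution in time, and functions of time are extended by zero to $t\le0$. Convolution in space is written $\star$.

The *memory kernel* $k\ge0$ is nonincreasing on $(0,\infty)$, integrable near $0$, and satisfies $k(0+)=\infty$. The *fractional case* is $k(t)=t^{-\alpha}/\Gamma(1-\alpha)$ with $0<\alpha<1$.

The operator is defined by $\langle L_tv,\varphi\rangle=\mathcal E_t(v,\varphi)$ on $W=H^{\beta/2}(\mathbb R^d)$. If $\beta=2$,
$$\mathcal E_t(v,\varphi)=\int A(t,x)\nabla v\cdot\nabla\varphi\,dx,\qquad A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2,\quad |A|\le\Lambda .$$
If $\beta<2$,
$$\mathcal E_t(v,\varphi)=\iint K(t,x,y)(v(x)-v(y))(\varphi(x)-\varphi(y))\,dx\,dy,\qquad \Lambda^{-1}\le K|x-y|^{d+\beta}\le\Lambda .$$
The coefficients are only Borel measurable. The matrix $A$ need not be symmetric. We take $K$ symmetric, since symmetrizing does not change the form.

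Let $D$ be a ball or $\mathbb R^d$. Put $H=L^2(D)$ and $V=V_D=\{v\in W: v=0\text{ off }D\}$. Given $u_0\in H$ and $f\in L^2(0,T;V')$, put $F=ku_0+f$. A *solution of (1) in $D$* is a function $u\in L^2(0,T;W)$ such that
$$(k*u)(t)+\int_0^tL_su(s)\,ds=\int_0^tF(s)\,ds\quad\text{in }V',\ \text{for a.e. }t. \tag{2}$$
We abbreviate (2) to $\mathcal Au=F$. A *Dirichlet solution* is a solution that lies in $L^2(0,T;V)$.

The weak solutions of [KSZ, Z2, RZ] satisfy (2). If $\beta=2$, the values of $u$ off $D$ play no role. Throughout, pointwise inequalities hold almost everywhere, and suprema and infima are essential.

### 1.2. Previous results

**Fundamental solutions.** In the fractional case with $L=(-\Delta)^{\beta/2}$, Kemppainen, Siljander and Zacher [KSZ] represented solutions by two kernels, $Z$ for $u_0$ and $Y$ for $f$, and found their behavior. For rough but *time-independent* operators, two-sided bounds follow by subordination; see Chen, Kim, Kumagai and Wang [CKKW] and Johnston and Kolokoltsov [JK]. The subordination formula does not apply when $L$ depends on $t$.

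**Decay.** For the model equation the sharp $L^2$ rate is $t^{-\alpha\min\{1,d/(2\beta)\}}$ when $d\ne2\beta$. For measurable coefficients, [KSVZ] ($\beta=2$) and [KSZ] ($\beta<2$, under an extra integrability hypothesis) obtained the slower rate $t^{-\alpha d/(d+2\beta)}$. Both left its optimality open. Ignat [Ig] recently obtained the sharp rate for $d=1$, $\beta=2$, also allowing nonlinear lower-order terms.

**Harnack inequality.** Hölder continuity was proved by Zacher [Z1] for $\beta=2$ and by Allen, Caffarelli and Vasseur [ACV] for $\beta<2$. Zacher [Z2] also proved the weak Harnack inequality for $\beta=2$.

Dier, Kemppainen, Siljander and Zacher [DKSZ] showed that the full Harnack inequality fails for $d\ge\beta$. They proved a substitute involving $u_0$ for global solutions of the constant-coefficient equation. For local solutions with measurable coefficients, Ryszewska and Zacher [RZ] proved the full inequality when $d=1$, $\beta=2$, for a class of memory kernels.

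### 1.3. New results

**Theorem A (Aronson bounds).** There are constants $C,a\ge1$, depending only on $d,\beta,\Lambda$, with $a=1$ if $\beta<2$, such that the following holds.

**(i)** Let $k$ be any memory kernel. Let $u$ solve (1) in $\mathbb R^d$ with $0\le u_0\in L^2(\mathbb R^d)$ and $0\le f\in L^2((0,T)\times\mathbb R^d)$. Let $v^b$ solve the same problem with $L_t$ replaced by $b(-\Delta)^{\beta/2}$. Then
$$C^{-1}v^{1/a}\le u\le C\,v^{a}. \tag{3}$$

**(ii)** In the fractional case there are measurable kernels such that, for all square-integrable data,
$$u(t,x)=\int Z_L(t,x,y)u_0(y)\,dy+\int_0^t\!\!\int Y_L(t,x,s,y)f(s,y)\,dy\,ds .$$
With $Z^b(t,x)=b^{-d/\beta}Z(t,b^{-1/\beta}x)$, and $Y^b$ defined likewise, they satisfy
$$C^{-1}Z^{1/a}(t,x-y)\le Z_L(t,x,y)\le CZ^a(t,x-y),$$
$$C^{-1}Y^{1/a}(t-s,x-y)\le Y_L(t,x,s,y)\le CY^a(t-s,x-y).$$

For example, if $\beta<2$ and $d>\beta$, the estimates of [KSZ] for $Z$ give
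$$Z_L(t,x,y)\asymp\min\{t^{-\alpha}|x-y|^{\beta-d},\ t^{\alpha}|x-y|^{-d-\beta}\}.$$

**Corollary B (sharp decay).** In the fractional case, let $u$ solve (1) in $\mathbb R^d$ for all times, with $f=0$. Let $1\le p<\infty$, $u_0\in L^1\cap L^2\cap L^p$, and $\gamma=\frac d\beta(1-\frac1p)$. Then for a.e. $t\ge2$,
$$\|u(t)\|_p\le C(\|u_0\|_1+\|u_0\|_p)\cdot\begin{cases}t^{-\alpha\gamma},&\gamma<1,\\ t^{-\alpha}(\log t)^{1/p},&\gamma=1,\\ t^{-\alpha},&\gamma>1,\end{cases}$$
where $C=C(d,\alpha,\beta,\Lambda,p)$. If $u_0\ge0$ and $u_0\ne0$, the matching lower bound holds for large $t$, with a constant that also depends on $u_0$.

The case $p=2$ answers the question of [KSVZ, KSZ]. The rate $t^{-\alpha d/(d+2\beta)}$ is never optimal, and the critical dimension is $d=2\beta$ for all measurable coefficients. The extra hypothesis in [KSZ] is not needed.

For the local theory, write $B_r=B_r(x_0)$ and $\rho=r^{\beta/\alpha}$, and define
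$$I(x)=\int_{B_{4r}}\Phi_r(|x-y|)\,u_0(y)\,dy,\qquad \Phi_r(s)=\int_s^{6r}\sigma^{\beta-d-1}d\sigma .$$
For $s\le5r$, the function $\Phi_r(s)$ is comparable to $s^{\beta-d}$ if $d>\beta$, to $\log(6r/s)$ if $d=\beta$, and to $r^{\beta-d}$ if $d<\beta$. So $I$ is a local Riesz potential of $u_0$.

**Theorem C (Harnack inequality).** In the fractional case, let $u\ge0$ on $(0,T)\times\mathbb R^d$ solve (1) in $B_{5r}$, with $u_0\ge0$ and $f=0$. The following hold with constants depending only on $d,\alpha,\beta,\Lambda$.

**(i)** On $(\rho,T)\times B_r$ we have $u(t,x)\ge c\,t^{-\alpha}I(x)$.

**(ii)** Let $\beta=2$ and $\rho\le t_0\le T-3\rho$. Put $Q_-=(t_0,t_0+\rho)\times B_r$ and $Q_+=(t_0+2\rho,t_0+3\rho)\times B_r$. Then
$$u(t,x)\le C\Big(\inf_{Q_+}u+t^{-\alpha}I(x)\Big)\quad\text{on }Q_- .$$

**(iii)** Let $\beta<2$ and $\omega(s)=\min\{s^{\alpha-1},r^{2\beta}s^{-1-\alpha}\}$. Then on $(\rho,T)\times B_r$,
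$$u(t,x)\asymp t^{-\alpha}I(x)+\int_0^t\omega(t-s)\int_{\mathbb R^d\setminus B_{3r}}\frac{u(s,y)}{|y-x_0|^{d+\beta}}\,dy\,ds .$$
In particular, $u(t,x)\le C\big(\inf_{B_r}u(t,\cdot)+t^{-\alpha}I(x)\big)$.

By (i), the correction term is sharp for every individual solution. In (ii) there is no term involving the history of $u$ at positive times, and the constant is uniform in $t_0$ and $r$.

**Corollary D.** In Theorem C, suppose that $\sup_{B_r}I\le N\inf_{B_r}I$ for some $N\ge1$. Then
$$\sup_{Q_-}u\le CN\inf_{Q_+}u\quad(\beta=2),\qquad \sup_{B_r}u(t,\cdot)\le CN\inf_{B_r}u(t,\cdot)\quad(\beta<2,\ t>\rho).$$
The hypothesis holds in each of the following cases:

- $u_0=0$ in $B_{4r}$, in any dimension;
- $d<\beta$, for every $u_0\ge0$;
- $\|u_0\|_{L^p(B_{4r})}\le N_0\,r^{d/p-d}\|u_0\|_{L^1(B_{4r})}$ for some $p>\max\{1,d/\beta\}$. In this case $N$ depends on $N_0$ and $p$.

For $\beta<2$, the version with the cylinders $Q_\pm$ is false for local solutions, even when $u_0=0$. We show this in Section 6.4.

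For $\beta=2$ the estimates also cover quasilinear fluxes $\mathbf a=\mathbf a(t,x,u,\xi)$ with $\mathbf a\cdot\xi\ge\Lambda^{-1}|\xi|^2$ and $|\mathbf a|\le\Lambda|\xi|$. Indeed, with $\xi=\nabla u$, the matrix $A=|\xi|^{-2}\big((\mathbf a\cdot\xi)\,\mathrm{Id}+\mathbf a\otimes\xi-\xi\otimes\mathbf a\big)$ satisfies our assumptions and $A\xi=\mathbf a$. Where $\xi=0$, take $A=\mathrm{Id}$.

### 1.4. Method

After truncating $k$, the solution is a positive superposition of products $e^{-\tau_0L_{t_0}}\cdots e^{-\tau_mL_{t_m}}$. The factors do not commute. But each product is the propagator of a *classical* parabolic equation, and the Nash–Aronson bounds for such equations require no regularity in time. They therefore hold for all products with the same constants. The resulting inequalities survive weak limits.

Time-ordered products along a subordinator appear in Kolokoltsov's chronological Feynman–Kac formula [Ko]. We combine that idea with the uniformity just described, and we do not use his formula. Deriving Harnack inequalities from kernel bounds follows the tradition of Fabes and Stroock [FS]; for the use of balayage in that step, see for instance [BBK].

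## 2. Weak solutions

Well-posedness in this setting is essentially due to Zacher [Z3]. We give a proof because we need a particular approximation.

Take $k$ right-continuous, and let $k_n=\min\{k,n\}$. Write $k_n(t)=n-\nu_n((0,t])$. The measure $\nu_n\ge0$ has mass at most $n$ and is supported away from $0$. Put
$$\mathcal D_nv=\partial_t(k_n*v)=nv-\nu_n*v .$$
Hats denote Laplace transforms. We have $n-\hat\nu_n(\lambda)=\lambda\hat k_n(\lambda)\uparrow\lambda\hat k(\lambda)$. Set $\kappa=\hat k_1(1)>0$.

Let $v\in L^2(0,T;H)$ and $v_0\in H$. The inequality $2(v,w)\le\|v\|^2+\|w\|^2$ gives
$$2(\mathcal D_nv-k_nv_0,v)\ge\mathcal D_n\|v\|^2-k_n\|v_0\|^2 .$$
For scalar $h\ge0$ we have $\int_0^Te^{-t}\mathcal D_nh\ge(n-\hat\nu_n(1))\int_0^Te^{-t}h$. Hence
$$2\int_0^Te^{-t}(\mathcal D_nv-k_nv_0,v)\,dt\ge\kappa\int_0^Te^{-t}\|v\|^2dt-\hat k(1)\|v_0\|^2. \tag{4}$$

**Lemma 1.** Let $0\le q\in L^\infty(D)$, and consider $\mathcal Au+qu=F$ in $D$, where $F=ku_0+f$.

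**(a)** If $F\le0$ as a functional and $u\le0$ off $D$, then $u\le0$.

**(b)** There is a unique Dirichlet solution. With $C$ independent of $q$, it satisfies
$$\|u\|_{L^2(0,T;V)}^2+\iint qu^2\le C\big(\|u_0\|_H^2+\|f\|^2_{L^2(0,T;V')}\big). \tag{5}$$
It is the weak limit in $L^2(0,T;V)$ of the solutions of
$$(n+L_t+q)u_n=\nu_n*u_n+F_n,\qquad F_n=k_nu_0+f. \tag{6}$$

*Proof.* (a) Let $\theta_\varepsilon\ge0$ be a mollifier supported in $(0,\varepsilon)$, and let $v=\theta_\varepsilon*u$. Then $v$ is smooth in time, $v(0)=0$, and $v^+(t)\in V$. Mollifying (2) and differentiating gives
$$k*v'+\theta_\varepsilon*\big((L+q)u\big)\le0.$$
We have $k*v'=\lim_n\mathcal D_nv$ in $C([0,T];H)$, and $(\mathcal D_nv,v^+)\ge(\mathcal D_nv^+,v^+)$. Testing with $e^{-t}v^+$ and using (4), we obtain
$$\frac\kappa2\int_0^Te^{-t}\|v^+\|^2dt+\int_0^Te^{-t}\big\langle\theta_\varepsilon*((L+q)u),v^+\big\rangle dt\le0 .$$
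As $\varepsilon\to0$, the first entry of the pairing converges strongly in $L^2(0,T;V')$. Also $v^+\to u^+$ strongly in $L^2(0,T;H)$ and weakly in $L^2(0,T;V)$. Since $\mathcal E_t(u,u^+)\ge0$ and $q\ge0$, we get $u^+=0$.

(b) By Lax–Milgram, the operators $(n+L_t+q)^{-1}:V'\to V$ are bounded uniformly in $t$. They are strongly measurable in $t$, being strong limits of their Galerkin approximations. Since $\nu_n$ is supported away from $0$, equation (6) is solved in finitely many time steps.

Testing (6) with $e^{-t}u_n$ and using (4) gives (5) for $u_n$, uniformly in $n$. Since $k_n\to k$ in $L^1(0,T)$, every weak limit point satisfies the integrated equation and (5). Uniqueness follows from (a), so the whole sequence converges. ∎

We write $\mathcal G_DF$ for the Dirichlet solution with $q=0$. The map $\mathcal G_D$ is linear and order preserving.

## 3. The transfer principle

Let $e^{-\tau L_t}$ be the positive contraction semigroup on $H$ associated with the form $\mathcal E_t$ on $V$. A *product of length $\tau$ on $D$* is an operator
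$$U=e^{-\tau_0L_{t_0}}\cdots e^{-\tau_mL_{t_m}},\qquad \tau_i>0,\quad\sum\tau_i=\tau,$$
where $m$ and the times $t_i$ are arbitrary.

Define measures on $[0,\infty)$ by
$$\mu^n_\tau=e^{-n\tau}\sum_{m\ge0}\frac{\tau^m}{m!}\,\nu_n^{*m}.$$
They have mass at most $1$ and Laplace transform $e^{-\tau\lambda\hat k_n(\lambda)}$. By the continuity theorem for Laplace transforms, they converge vaguely on $[0,\infty)$ to a measure $\mu_\tau$ with $\hat\mu_\tau(\lambda)=e^{-\tau\lambda\hat k(\lambda)}$. Taking $\lambda=1$ shows that $\mu^n_\tau([0,T])\le e^{T-\kappa\tau}$.

**Proposition 2.** Let $P_\tau(x,y)\ge0$ be jointly measurable kernels whose integral operators $P_\tau$ are uniformly bounded on $H$. Suppose that $U\varphi\le P_\tau\varphi$ for every $\tau>0$, every product $U$ of length $\tau$, and every $\varphi\ge0$. If $0\le u_0\in H$ and $0\le f\in L^2(0,T;H)$, then
$$\mathcal G_DF\le\int_0^\infty P_\tau(\mu_\tau*F)\,d\tau. \tag{7}$$
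The same statement holds with both inequalities reversed.

*Proof.* Let $R_t=(n+L_t)^{-1}$. Iterating (6) gives, for a.e. $t$, the finite sum
$$u_n(t)=\sum_{m\ge0}\int R_{t_0}\cdots R_{t_m}F_n(t_m)\,\nu_n(ds_1)\cdots\nu_n(ds_m).$$
Here $t_i=t-s_1-\dots-s_i$, and the integrand is zero when $t_m\le0$.

On $H$ we have $R_{t_i}=\int_0^\infty e^{-n\tau_i}e^{-\tau_iL_{t_i}}d\tau_i$. Insert this for each $i$ and apply the hypothesis once, to the whole product. For $\varphi\ge0$ this gives
$$R_{t_0}\cdots R_{t_m}\varphi\le\int_{(0,\infty)^{m+1}}e^{-n\sum\tau_i}P_{\sum\tau_i}\varphi\,d\tau_0\cdots d\tau_m=\int_0^\infty e^{-n\tau}\frac{\tau^m}{m!}P_\tau\varphi\,d\tau .$$
Summing over $m$, we obtain
$$u_n\le\int_0^\infty P_\tau(\mu_\tau^n*F_n)\,d\tau .$$

Pair this with $0\le\psi\in C_c((0,T)\times D)$. The right side becomes
$$\int_0^\infty\!\!\int h_n(\tau,s)\,\mu^n_\tau(ds)\,d\tau,\qquad h_n(\tau,s)=\int_0^T\big(P_\tau F_n(t),\psi(t+s)\big)\,dt .$$
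Define $h$ in the same way, with $F$ in place of $F_n$. All these functions are uniformly bounded, are continuous in $s\ge0$, and vanish for $s\ge T$. Moreover $h_n\to h$ uniformly, because $F_n\to F$ in $L^1(0,T;H)$.

Thus the inner integral converges to $\int h\,d\mu_\tau$ for each $\tau$, and it is bounded by $Ce^{-\kappa\tau}$. Dominated convergence and Lemma 1(b) give (7). The reversed case is identical. ∎

## 4. Bounds for products

Let $g_\tau$ be the kernel of $e^{-\tau(-\Delta)^{\beta/2}}$. We use the standard estimates
$$g_\tau(x)\le\frac{C\tau}{(\tau^{1/\beta}+|x|)^{d+\beta}},\qquad g_\tau(x)\ge c_N\tau^{-d/\beta}\quad\text{if }|x|^\beta\le N\tau. \tag{8}$$
The first is two-sided when $\beta<2$.

A product $U$ of length $\tau$ is the map $v(0)\mapsto v(\tau)$ for a classical equation $\partial_\sigma v+\tilde L_\sigma v=0$. The coefficients of $\tilde L_\sigma$ are piecewise constant in $\sigma$ and have the same ellipticity constant $\Lambda$.

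We quote three results for such equations on $\mathbb R^d$. They allow measurable time dependence, and their constants depend only on $d,\beta,\Lambda$.

- If $\beta=2$, the fundamental solution at time $\tau$ lies between $C^{-1}g_{\tau/a}(x-y)$ and $Cg_{a\tau}(x-y)$ (Aronson [Ar, Theorem 7]). The constants are independent of $\tau$ by scaling.
- If $\beta<2$, it is at most $Cg_\tau(x-y)$ (Kassmann and Weidner [KW, Theorem 1.1], extending work of Maekawa and Miura).
- If $\beta<2$, every nonnegative global weak solution on $(0,\tau]$ satisfies $v(\tau)\ge c\,g_\tau\star v(\tau)$ (Liao and Weidner [LW, Theorem 1.2]).

We also use that, for $\beta<2$, each semigroup $e^{-\tau L_t}$ on $\mathbb R^d$ conserves mass [CK].

**Lemma 3.** There are $C_0,a\ge1$ depending only on $d,\beta,\Lambda$, with $a=1$ if $\beta<2$, such that every product of length $\tau$ on $\mathbb R^d$ has a kernel satisfying
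$$C_0^{-1}g_{\tau/a}(x-y)\le U(x,y)\le C_0\,g_{a\tau}(x-y). \tag{9}$$

*Proof.* Only the lower bound for $\beta<2$ remains to be shown. The third quoted result gives
$$U(x,y)\ge c\int g_\tau(x-z)U(z,y)\,dz.$$
We have $\int U(z,y)\,dz=1$. By the upper bound, there is $N=N(d,\beta,\Lambda)$ such that at least half of this mass lies in $\{|z-y|\le N\tau^{1/\beta}\}$. On that set, $g_\tau(x-z)\ge c\,g_\tau(x-y)$. ∎

**Lemma 4.** Let $0<R'<R$ and $N\ge1$. Every product $U^D$ of length $\tau$ on $D=B_R$ has a kernel such that:

**(a)** $0\le U^D(x,y)\le Ce^{-c\tau}g_{a\tau}(x-y)$;

**(b)** $U^D(x,y)\ge c\,\tau^{-d/\beta}$ if $x,y\in B_{R'}$, $|x-y|^\beta\le N\tau$ and $\tau\le N$.

The constants depend only on $d,\beta,\Lambda,R,R',N$.

*Proof.* (a) Let $U$ be the corresponding product on $\mathbb R^d$. The parabolic maximum principle gives $0\le U^D\le U$. This proves (a) for $\tau\le3$.

For $\tau>3$, split $U^D=U_1U_2U_3$ into products of lengths $1$, $\tau-2$ and $1$. By (9), the maps $U_3:L^1\to L^2$ and $U_1:L^2\to L^\infty$ have norm at most $C$. Poincaré's inequality gives $\|U_2\|_{L^2\to L^2}\le e^{-c(\tau-2)}$. Finally, $g_{a\tau}(x-y)\ge c\tau^{-d/\beta}$ on $D\times D$. This proves (a), after decreasing $c$.

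(b) Let $0\le\varphi\in L^2$ be supported in $B_{R'}$, with $\int\varphi=1$. Let $v$ and $v^D$ be its evolutions on $\mathbb R^d$ and on $D$, for $0\le\sigma\le\tau$. By (8) and (9), $v\le C_1\tau$ off $D$. Testing the equation for $v-v^D$ with $(v-v^D-C_1\tau)^+$ gives $v^D\ge v-C_1\tau$. Therefore
$$U^D(x,y)\ge C_0^{-1}g_{\tau/a}(x-y)-C_1\tau,\qquad x,y\in B_{R'}.$$
Hence there is $\varepsilon>0$ such that $U^D(x,y)\ge(2C_0)^{-1}g_{\tau/a}(x-y)$ whenever $\tau\le\varepsilon$ and $|x-y|\le\delta(\tau)$. Here $\delta(\tau)=\sqrt\tau$ if $\beta=2$, and $\delta(\tau)=\varepsilon$ if $\beta<2$.

Now take $x,y,\tau$ as in (b), and split $U^D$ into $j$ products of length $\tau/j$. In the composition of their kernels, restrict the $i$-th intermediate point to
$$B_{R'}\cap B\big(x+\tfrac ij(y-x),\ \tau^{1/\beta}/j\big).$$
Consecutive points are then within distance $(N^{1/\beta}+2)\tau^{1/\beta}/j$ of each other. Fix $j$, independently of $x,y,\tau$, so large that $\tau/j\le\varepsilon$ and this distance is at most $\delta(\tau/j)$. Each of the $j$ kernels is at least $c\tau^{-d/\beta}$, and each of the $j-1$ sets has measure at least $c\tau^{d/\beta}$. This proves (b). ∎

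## 5. The Cauchy problem

In the fractional case, $\hat\mu_\tau(\lambda)=e^{-\tau\lambda^\alpha}$, so $\mu_\tau$ is the one-sided stable law. Let $M=M_\alpha$ be the M-Wright function. It is continuous and strictly positive on $[0,\infty)$, and $M(\sigma)\le Ce^{-\sigma}$. The classical formulas [Ma, Appendix F] read
$$\mu_\tau(ds)=\eta_\tau(s)\,ds,\qquad \eta_\tau(s)=\alpha\tau s^{-1-\alpha}M(\tau s^{-\alpha}),\qquad(\mu_\tau*k)(t)=t^{-\alpha}M(\tau t^{-\alpha}). \tag{10}$$
Comparing Fourier–Laplace transforms identifies the kernels of [KSZ] as
$$Z(t,x)=\int_0^\infty t^{-\alpha}M(\tau t^{-\alpha})\,g_\tau(x)\,d\tau,\qquad Y(t,x)=\int_0^\infty\eta_\tau(t)\,g_\tau(x)\,d\tau. \tag{11}$$

### Proof of Theorem A

For the constant family $b(-\Delta)^{\beta/2}$, every product of length $\tau$ is convolution with $g_{b\tau}$. The two halves of Proposition 2 therefore give, for any memory kernel,
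$$v^b=\int_0^\infty g_{b\tau}\star(\mu_\tau*F)\,d\tau.$$
Applying Proposition 2 to $L_t$ with the bounds (9) now gives (3).

In the fractional case, (10) and (11) show that $v^b$ is represented by the kernels $Z^b$ and $Y^b$. A positive operator between $L^2$ spaces that is dominated by an integral operator is itself an integral operator. Moreover, the order of such operators is the a.e. order of their kernels [Zaa, §§93–94]. Applying these facts to the maps $u_0\mapsto u$ and $f\mapsto u$ proves (ii). ∎

### Proof of Corollary B

By positivity, $|u|$ is at most the solution with datum $|u_0|$. By (3) and a dilation in $x$, it suffices to treat $v(t)=Z(t)\star u_0$ with $u_0\ge0$. Normalize so that $\|u_0\|_1+\|u_0\|_p=1$.

*Upper bound.* We have $\|g_\tau\star u_0\|_p\le C(1+\tau)^{-\gamma}$. So (11) gives
$$\|v(t)\|_p\le Ct^{-\alpha}\int_0^\infty e^{-\tau t^{-\alpha}}(1+\tau)^{-\gamma}d\tau .$$
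This proves the claim for $\gamma\ne1$.

If $\gamma=1$, then $d>\beta$ and $p=d/(d-\beta)$. The ranges $\tau\le1$ and $\tau\ge t^\alpha$ contribute at most $Ct^{-\alpha}$. By (8), the remaining part of $Z$ is at most
$$Ct^{-\alpha}\int_1^{t^\alpha}g_\tau(x)\,d\tau\le Ct^{-\alpha}\min\{(1+|x|)^{\beta-d},\ t^{2\alpha}|x|^{-d-\beta}\}.$$
Splitting at $|x|=t^{\alpha/\beta}$ shows that its $L^p$ norm is at most $Ct^{-\alpha}(\log t)^{1/p}$. Young's inequality completes the upper bound.

*Lower bound.* Choose $R>0$ with $m=\int_{|y|<R}u_0>0$. If $R+|x|\le t^{\alpha/\beta}$, then (8) and (11) give
$$v(t,x)\ge cm\,t^{-\alpha}\int_{(R+|x|)^\beta}^{2t^\alpha}\tau^{-d/\beta}d\tau\ge cm\max\{t^{-\alpha d/\beta},\ t^{-\alpha}(R+|x|)^{\beta-d}\}.$$
Take the $L^p$ norm over this set of $x$. Use the first entry of the maximum if $\gamma<1$, and the second if $\gamma\ge1$. ∎

## 6. The Harnack inequality

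We are now in the fractional case. The substitution $u\mapsto u(\rho t,x_0+rx)$ preserves the class of equations and all assertions of Theorem C. We may therefore take $x_0=0$ and $r=\rho=1$. Put
$$D=B_5,\qquad\mathcal G=\mathcal G_D,\qquad S=B_4\setminus B_3,\qquad w_0=u_0\mathbf 1_{B_4}.$$

### 6.1. Potentials in a ball

For real $j\ge1$, let $\omega_j(s)=\min\{s^{j\alpha-1},s^{-1-\alpha}\}$. Thus $\omega_1=\omega$. Formula (10) gives
$$\int_0^\infty\tau^{j-1}e^{-c\tau}\eta_\tau(s)\,d\tau\le C\omega_j(s),\qquad \int_0^1\eta_\tau(s)\,d\tau\ge c\,\omega(s), \tag{12}$$
$$\int_1^2\eta_\tau(s)\,d\tau\ge c\,s^{-1-\alpha}\qquad(s\ge1). \tag{13}$$
For the upper bound, either drop $e^{-c\tau}$ or bound $M$ by a constant. For the lower bounds, use $M\ge c$ on $[0,2]$, and in (12) restrict to $\tau\le\min\{1,s^\alpha\}$.

Since $\omega$ is decreasing, we also have
$$(\omega*\omega)(s)\ge\omega(s)\int_0^s\omega\ \ge\ \omega_2(s). \tag{14}$$

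**Lemma 5.**

**(a)** $\mathcal G(kw_0)\asymp t^{-\alpha}I(x)$ on $(1,T)\times B_1$.

**(b)** If $0\le b\in L^2(0,T)$ depends only on time, then $c\,\omega*b\le\mathcal G_{B_2}b\le\mathcal Gb\le C\,\omega*b$ on $(0,T)\times B_1$.

**(c)** Let $0\le f\in L^2((0,T)\times D)$ vanish for $x\notin S$, and put $m(t)=\int f(t,y)\,dy$. Let $x\in B_1$. If $\beta=2$, then
$$c\int_0^{(t-1)^+}\frac{m(s)\,ds}{(t-s)^{1+\alpha}}\le\mathcal Gf(t,x)\le C\int_0^t\frac{m(s)\,ds}{(1+t-s)^{1+\alpha}} .$$
If $\beta<2$, then
$$\mathcal Gf(t,x)\le C(\omega*\omega*m)(t),\qquad \int_S\mathcal Gf(t,z)\,dz\ge c\,(\omega*m)(t).$$

*Proof.* By Lemma 4, we may apply Proposition 2 with the majorant and minorant
$$P_\tau^+(x,y)=Ce^{-c\tau}g_{a\tau}(x-y),$$
$$P^-_\tau(x,y)=c\,\tau^{-d/\beta}\,\mathbf 1\{x,y\in B_4,\ |x-y|^\beta\le36\tau,\ \tau\le36\}.$$

(a) By (10), $(\mu_\tau*k)(t)\le Ct^{-\alpha}$. Also $(\mu_\tau*k)(t)\ge ct^{-\alpha}$ when $t\ge1$ and $\tau\le36$. Let $x\in B_1$, $y\in B_4$ and $s=|x-y|\le5$. Then
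$$\int_0^\infty P_\tau^-(x,y)\,d\tau\ge c\int_{s^\beta}^{6^\beta}\tau^{-d/\beta}d\tau=c\beta\,\Phi_1(s).$$
Splitting at $\tau=s^\beta$ and $\tau=6^\beta$, and using (8), we get
$$\int_0^\infty P_\tau^+(x,y)\,d\tau\le C\big(s^{\beta-d}+\Phi_1(s)+1\big)\le C\Phi_1(s).$$
Together these prove (a).

(b) The upper bound follows from $\int P^+_\tau(x,y)\,dy\le Ce^{-c\tau}$ and (12). The middle inequality is Lemma 1(a). For the lower bound, use Lemma 4(b) with $R=2$ and $R'=N=1$. The resulting minorant has $y$-integral at least $c$ when $x\in B_1$ and $\tau\le1$. Now apply (12).

(c) For $x\in B_1$ and $y\in S$ we have $2\le|x-y|\le5$.

If $\beta=2$, then $P_\tau^+(x,y)\le C\tau^{j-1}e^{-c\tau}$ with $j=1/\alpha$, and $\omega_{1/\alpha}(s)\le C(1+s)^{-1-\alpha}$. Also $P_\tau^-(x,y)\ge c$ for $1\le\tau\le2$. The claim follows from (12) and (13).

If $\beta<2$, then $P^+_\tau(x,y)\le C\tau e^{-c\tau}$. So (12) and (14) give the upper bound. For $y\in S$ and $\tau\le1$ we have $\int_SP^-_\tau(z,y)\,dz\ge c$. So (12) gives the lower bound. ∎

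### 6.2. Balayage

Let $u$ be as in Theorem C. Put $\Theta=0$ if $\beta=2$, and
$$\Theta(t)=\int_{|y|>3}u(t,y)\,|y|^{-d-\beta}dy\qquad\text{if }\beta<2.$$
Then $\Theta\in L^2(0,T)$. The next lemma expresses $u$ through the three kinds of potentials in Lemma 5.

**Lemma 6.** There are a function $h$ with $0\le h(t,x)\le C\Theta(t)$, and functions $0\le f_j\in L^2((0,T)\times D)$ vanishing for $x\notin S$, such that $\mathcal Gf_j\le u$ and
$$\mathcal Gf_j\rightharpoonup u-\mathcal G(kw_0)-\mathcal Gh\quad\text{weakly in }L^2((0,T)\times B_3).$$

*Proof.* For $\zeta\in C_c^\infty(D)$, define a bounded linear map $\mathcal C_\zeta:L^2(0,T;W)\to L^2(0,T;V')$ by
$$\langle\mathcal C_\zeta v,\varphi\rangle=\mathcal E_t(\zeta v,\varphi)-\mathcal E_t(v,\zeta\varphi).$$
Testing (2) with $\zeta\varphi$ shows that
$$\mathcal Av=F\ \text{ in }D\quad\Longrightarrow\quad\zeta v=\mathcal G(\zeta F+\mathcal C_\zeta v). \tag{15}$$

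*Step 1: penalization.* Choose $\chi\in C_c^\infty(D)$ with $\chi=1$ on $B_4$, and put $q_j=j\mathbf 1_{B_4}$. Let $v_j$ be the Dirichlet solution of
$$\mathcal Av_j+q_jv_j=k(\chi u_0-w_0)+\mathcal C_\chi u .$$
Put $z_j=(1-\chi)u+v_j$. Then $u-z_j=\chi u-v_j$ and $q_jz_j=q_jv_j$. By (15) applied to $\chi u$,
$$u-z_j=\mathcal G(kw_0+q_jz_j),\qquad \mathcal Az_j+q_jz_j=k(u_0-w_0). \tag{16}$$
Off $D$ we have $z_j=u\ge0$, and in $D$ we have $u_0-w_0\ge0$. So Lemma 1(a) gives $z_j\ge0$. The first identity in (16) then gives $z_j\le u$.

By (5), the sequence $z_j$ is bounded in $L^2(0,T;W)$, and $j\int_0^T\!\int_{B_4}z_j^2$ is bounded. Pass to a subsequence with $z_j\rightharpoonup z$ in $L^2(0,T;W)$. Then $0\le z\le u$, and $z=0$ on $(0,T)\times B_4$.

*Step 2: locating the source.* Choose $\zeta\in C_c^\infty(B_{7/2})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_3$. Put $f_j=(1-\zeta)q_jz_j$. This function is nonnegative and vanishes off $S$. By (16), $\mathcal Gf_j\le u-z_j\le u$.

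Since $\zeta(u_0-w_0)=0$, formulas (15) and (16) give $\zeta z_j=\mathcal G(-\zeta q_jz_j+\mathcal C_\zeta z_j)$. Adding this to the first identity in (16), we obtain
$$u-(1-\zeta)z_j=\mathcal G(kw_0)+\mathcal Gf_j+\mathcal G(\mathcal C_\zeta z_j).$$
On $B_3$ the left side equals $u$. The last term converges weakly to $\mathcal Gh$, where $h=\mathcal C_\zeta z$.

It remains to compute $h$. Since $z=0$ on $B_4$, we have $\langle h,\varphi\rangle=-\mathcal E_t(z,\zeta\varphi)$. If $\beta=2$, this vanishes. If $\beta<2$, the supports of $z$ and $\zeta\varphi$ are separated, so
$$h(t,x)=2\zeta(x)\int_{|y|\ge4}K(t,x,y)\,z(t,y)\,dy.$$
In this integral $|x-y|\ge|y|/8$ and $0\le z\le u$. Hence $0\le h\le C\Theta$. ∎

### 6.3. Proofs of Theorem C and Corollary D

**Part (i).** Lemma 1(a) gives $u\ge\mathcal G(kw_0)$. Now apply Lemma 5(a).

**Part (ii).** Here $h=0$. Let $(t,x)\in Q_-$ and $(t',x')\in Q_+$. Then $t\le t'-1$, and $t'-s\le3(1+t-s)$ for $s\le t$. Put $m_j(s)=\int f_j(s,y)\,dy$. Lemma 5(c) gives
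$$\mathcal Gf_j(t,x)\le C\int_0^t\frac{m_j(s)\,ds}{(1+t-s)^{1+\alpha}}\le C\int_0^{t'-1}\frac{m_j(s)\,ds}{(t'-s)^{1+\alpha}}\le C\,\mathcal Gf_j(t',x')\le C\,u(t',x').$$
Thus $\mathcal Gf_j\le C\inf_{Q_+}u$ on $Q_-$, with $C$ independent of $j$. This bound passes to the weak limit in Lemma 6. Hence
$$u\le C\inf_{Q_+}u+\mathcal G(kw_0)\quad\text{on }Q_-,$$
and Lemma 5(a) completes the proof.

**Part (iii), upper bound.** By Lemma 5(c),
$$\omega*m_j\le C\int_S\mathcal Gf_j\,dx\le C\int_Su\,dx\le C\Theta.$$
Therefore, on $B_1$,
$$\mathcal Gf_j\le C\,\omega*\omega*m_j\le C\,\omega*\Theta .$$
By Lemma 5(b), also $\mathcal Gh\le C\,\omega*\Theta$ on $B_1$. Lemmas 6 and 5(a) now give $u\le C(t^{-\alpha}I+\omega*\Theta)$ on $(1,T)\times B_1$.

**Part (iii), lower bound.** Choose $\psi\in C_c^\infty(B_3)$ with $0\le\psi\le1$ and $\psi=1$ on $B_{5/2}$. For $0\le\varphi\in V_{B_2}$,
$$\langle\mathcal C_\psi u,\varphi\rangle=-\mathcal E_t((1-\psi)u,\varphi)=2\iint K(t,x,y)\,\varphi(x)(1-\psi(y))\,u(t,y)\,dy\,dx\ge c\,\Theta(t)\int\varphi .$$
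By (15) and $u_0\ge0$, we get $\mathcal A(\psi u)\ge c\,\Theta$ in $B_2$. Since $\psi u\ge0$, Lemmas 1(a) and 5(b) give
$$u\ge c\,\mathcal G_{B_2}\Theta\ge c\,\omega*\Theta\quad\text{on }(0,T)\times B_1 .$$
Together with (i), this proves the two-sided formula. The last assertion of (iii) follows because $\omega*\Theta$ does not depend on $x$. ∎

**Proof of Corollary D.** Let $x,x'\in B_1$ and $1<t\le t'\le4t$, with $t'<T$. The hypothesis and Theorem C(i) give
$$t^{-\alpha}I(x)\le4N\,(t')^{-\alpha}I(x')\le CN\,u(t',x').$$
Insert this in Theorem C(ii) with $(t',x')\in Q_+$, or in Theorem C(iii) with $t'=t$.

It remains to check the three listed cases. The first is trivial. In general, $\inf_{B_1}I\ge c\|u_0\|_{L^1(B_4)}$. If $d<\beta$, then $\Phi_1$ is bounded, so $\sup_{B_1}I\le C\|u_0\|_{L^1(B_4)}$. If $p>\max\{1,d/\beta\}$, Hölder's inequality gives $\sup_{B_1}I\le C\|u_0\|_{L^p(B_4)}$. ∎

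### 6.4. The time-lagged inequality fails for $\beta<2$

Let $\beta<2$. Take a nonzero $0\le\varphi\in C_c^\infty(\mathbb R^d\setminus\overline{B_5})$ and $0\le b\in L^2(0,T)$. In $B_5$ we have
$$-L_t\varphi(x)=2\int K(t,x,y)\varphi(y)\,dy\asymp1.$$
Hence
$$u=b(t)\varphi(x)+\mathcal G(-b\,L_t\varphi)$$
is a nonnegative solution in $B_5$ with $u_0=0$ and $f=0$. By Lemma 5(b), $u\asymp\omega*b$ on $B_1$.

Let $b$ approximate the Dirac mass at $t_0+\frac12$. Since $\omega$ is unbounded at $0$, we get $\sup_{Q_-}u\to\infty$, while $u$ stays bounded on $Q_+$. So Theorem C(ii) does not extend to $\beta<2$ in any dimension.
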